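# Iterated localisation over arbitrary posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strickland and Bellumat showed that composites of localisations at wedges of Morava $K$-theories of bounded height are governed by the action of a finite monoid. We extend this action, coherently, from finite totally ordered sets to arbitrary posets. This covers infinite wedges of Morava $K$-theories. We also prove Bellumat's thread conjecture, without its hypotheses of stratification and finite dimension. Finally, we show that the chromatic action is faithful, and that the monoid generated by the localisations at heights below $n$ is Kiselman's monoid $K_n$ with a new identity adjoined.

## 1. Introduction

### 1.1 Setting

Let $\mathcal C$ be a triangulated category or a stable $\infty$-category, and let $P$ be any poset. For each $x\in P$ fix a thick subcategory $\mathcal Z_x$. For $A\subseteq P$, the objects of $\mathcal Z_A=\bigcap_{x\in A}\mathcal Z_x$ are called *$A$-acyclic*.

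We assume that each $\mathcal Z_A$ is the kernel of an exact localisation $\mathrm{id}\to\lambda_A$, and speak of $A$-local objects and $A$-equivalences. This is automatic for kernels of homology theories on a compactly generated category [SB, Appendix A]. We write $\lambda_x=\lambda_{\{x\}}$. The *fracture axiom* is:

> **(F)** If there is no $a\in A$ with $x\le a$, then $\lambda_x\lambda_A=0$.

A *word* is a finite list $\mathbb A=(A_1,\dots,A_k)$ of subsets of $P$, and we put $\lambda_{\mathbb A}=\lambda_{A_1}\cdots\lambda_{A_k}$. The empty word $\varepsilon$ gives the identity functor. A *thread* of $\mathbb A$ is a sequence $a_1\le\dots\le a_k$ with $a_i\in A_i$.

A *chain* means a finite, possibly empty, totally ordered subset of $P$. Let $T(\mathbb A)$ be the set of chains containing a thread of $\mathbb A$. Let $\mathcal Q(P)$ be the set of finite unions of the sets $T(\mathbb A)$, ordered by reverse inclusion. It is a monoid under
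$$U*V=\{\sigma\cup\tau:\ \sigma\in U,\ \tau\in V,\ x\le y\text{ for all }x\in\sigma,\ y\in\tau\}.$$

For $\sigma=\{x_1<\dots<x_r\}$, put $\phi_\sigma=\lambda_{x_1}\cdots\lambda_{x_r}$ and $u\sigma=T(\{x_1\},\dots,\{x_r\})$. Thus $u\sigma$ is the set of chains containing $\sigma$. For finite $P$, it follows that $\mathcal Q(P)$ consists of all upward closed sets of chains. For $P=\{0,\dots,n-1\}$ it is the monoid $\mathbb Q$ of [SB].

**Examples.** Suppose that $\mathcal C$ is tensor triangulated and the $\mathcal Z_x$ are ideals. Suppose also that for each $x$ there is a dualisable $F_x$ which is $a$-acyclic for all $a\not\ge x$, and such that $F_x\otimes Y=0$ implies $Y\in\mathcal Z_x$. Then (F) holds, by the argument of [SB, Proposition 2.4]. Indeed, for $x$ and $A$ as in (F), the evaluation $DF_x\otimes F_x\otimes\lambda_AX\to\lambda_AX$ has $A$-acyclic source and $A$-local target, so $F_x\otimes\lambda_AX=0$. This applies in the following cases.

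1. The *chromatic case*: $p$-local spectra, with $P\subseteq\mathbb N$ and $\mathcal Z_x=\ker K(x)_*$. Take $F_x$ finite of type $x$.
2. Any rigidly-compactly generated tensor triangulated category with noetherian Balmer spectrum $P$, ordered by reverse inclusion of primes. Here $\mathcal Z_x=\ker(g(x)\otimes-)$ for the idempotent $g(x)$ of [BF]. Take $F_x$ compact with support $\overline{\{x\}}$.
3. $G$-spectra for any compact Lie group $G$. Here $P$ is the set of conjugacy classes of closed subgroups, ordered by reverse subconjugacy, and $\mathcal Z_H=\ker\Phi^H$. Take $F_H=G/H_+$.

### 1.2 Previous results

Strickland and Bellumat [SB, Theorem 1.8] treat finite totally ordered $P$, using derivators. They define $\theta_U=\operatorname{holim}_{\sigma\in U}\phi_\sigma$ and prove $\theta_U\theta_V\simeq\theta_{U*V}$ and $\theta_{T(\mathbb A)}\simeq\lambda_{\mathbb A}$. They leave open whether $\theta$ is injective in the chromatic case. Their stated original goal was to describe the monoid $\Lambda$ generated by the $\lambda_A$, and they show that it is finite.

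Bellumat [B] conjectured that, in Example 2, $T(\mathbb A)=T(\mathbb B)$ gives a canonical isomorphism $\lambda_{\mathbb A}\cong\lambda_{\mathbb B}$, provided the category is stratified and $P$ has finite dimension. For categories with a model, he proved this in three cases:

- $P$ is finite;
- $P$ has dimension 1;
- $P$ has dimension 2 and finitely many minimal primes.

These are the strongest results I know of. The limit formula of [SB] does not extend to infinite $P$. In $D(\mathbb Z)$, for $\mathbb A=(\{\text{generic point}\},\{\text{closed points}\})$, the comparison map on $\mathbb Z$ is $\mathbb Q\otimes\prod_p\mathbb Z_p\to\prod_p\mathbb Q_p$, which is not an isomorphism.

### 1.3 New results

**Theorem A.** *Let $\mathcal C$ be a stable $\infty$-category, let $P$ be any poset, and assume* (F). *There is a monoidal functor of $\infty$-categories $\theta:\mathcal Q(P)\to\mathrm{Fun}^{\mathrm{ex}}(\mathcal C,\mathcal C)$ such that:*

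1. *$\theta_{T(\mathbb A)}\simeq\lambda_{\mathbb A}$, naturally for the maps of words defined in §2;*
2. *$\theta_\emptyset=0$ and $\theta_{U\cup V}\simeq\theta_U\times_{\theta_{U\cap V}}\theta_V$;*
3. *if $P$ is finite, then $\theta_U\simeq\lim_{\sigma\in U}\phi_\sigma$.*

By (3), this recovers the functors of [SB] when $P$ is a finite chain. The next theorem needs no model or enhancement.

**Theorem B.** *Let $\mathcal C$ be triangulated and let $P$ be any poset. Then* (F) *holds if and only if $\lambda_{\mathbb A}\cong\lambda_{\mathbb B}$ whenever $T(\mathbb A)=T(\mathbb B)$. In particular, Bellumat's conjecture is true, even without stratification or finite dimension.*

The isomorphism is constructed without choices and is compatible with the maps from the identity. For a stable $\infty$-category it agrees with the one given by Theorem A(1).

**Theorem C.** *In the chromatic case, for any $P\subseteq\mathbb N$, there are spectra $X_\sigma$ such that, for all $U\in\mathcal Q(P)$ and all chains $\sigma$,*
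$$\theta_UX_\sigma\neq0\iff\sigma\in U.$$
*Hence $\theta_U\simeq\theta_V$ if and only if $U=V$. There is a transformation $\theta_U\to\theta_V$ under the identity if and only if $U\supseteq V$. For words of arbitrary subsets of $\mathbb N$, we have $\lambda_{\mathbb A}\simeq\lambda_{\mathbb B}$ if and only if $T(\mathbb A)=T(\mathbb B)$.*

**Theorem D.** *In the chromatic case, let $N=\{0,\dots,n-1\}$, and let $\Lambda$ be the monoid of isomorphism classes of functors generated by the $\lambda_A$ with $A\subseteq N$. Then $\Lambda=\{\mathrm{id}\}\sqcup K_n$, where*
$$K_n=\langle e_0,\dots,e_{n-1}\mid e_i^2=e_i,\ \ e_ie_je_i=e_je_ie_j=e_ie_j\ \ (i<j)\rangle$$
*is Kiselman's monoid. Its identity is $\lambda_N$, and $e_i=\lambda_{N\setminus\{i\}}$.*

Our indexing of $K_n$ is the reverse of that in [KM]. The known values of $|K_n|$ (OEIS A125625) give $|\Lambda|=3,6,19,116,1711$ for $n=1,\dots,5$. By [DS], $\log|\Lambda|$ has order $2^{n/2}$. By comparison, the bound $|\Lambda|\le|\mathcal Q(N)|$ from [SB] has $\log_2|\mathcal Q(N)|\ge\binom n{\lfloor n/2\rfloor}$.

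Bellumat [B] credits Strickland with an example that appears to be a $BP$ computation concerning threads. I have not been able to compare it with §5, and I claim no priority for the test spectra used there.

## 2. Words

### 2.1 Combinatorics

Let $U,V$ be upward closed sets of chains. The empty chain lies in $U*V$ exactly when it lies in both $U$ and $V$. For a nonempty chain $\rho$,
$$\rho\in U*V\iff\rho_{\le x}\in U\text{ and }\rho_{\ge x}\in V\text{ for some }x\in\rho.\tag{1}$$
For the forward implication, given $\rho=\sigma\cup\tau$, take $x=\max\sigma$, or $x=\min\rho$ if $\sigma$ is empty.

It follows that $T(\mathbb A)*T(\mathbb B)=T(\mathbb{AB})$. Since $*$ distributes over unions, $\mathcal Q(P)$ is a monoid with identity $T(\varepsilon)$. It is closed under binary intersections, because $T(\mathbb A)\cap T(\mathbb B)$ is the union of the $T(\mathbb C)$ over all shuffles $\mathbb C$ of $\mathbb A$ and $\mathbb B$.

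A *gap* of $\mathbb A=(A_1,\dots,A_k)$ is a pair $(i,x)$ with $x\notin A_i$. A *placement* of a chain $\sigma$ in $\mathbb A$ is a weakly increasing map $g:\sigma\to\{1,\dots,k\}$ such that every $(g(x),x)$ is a gap.

**Lemma 2.1.** *Suppose that $\sigma$ and $\mathbb A$ are not both empty. Then $\sigma\notin T(\mathbb A)$ if and only if $\sigma$ has a placement in $\mathbb A$.*

*Proof.* Induct on $|\sigma|$. If $\sigma$ is empty, both conditions hold. Otherwise let $x=\min\sigma$. If $x$ lies in every $A_i$, neither holds. If not, let $j$ be least with $x\notin A_j$, and put $\mathbb A'=(A_j,\dots,A_k)$. Then $\sigma\in T(\mathbb A)$ if and only if $\sigma\setminus\{x\}\in T(\mathbb A')$. Likewise, $\sigma$ has a placement in $\mathbb A$ if and only if $\sigma\setminus\{x\}$ has one in $\mathbb A'$. ∎

Let $\mathcal W$ be the category of words. A map $(A_1,\dots,A_k)\to(B_1,\dots,B_l)$ is a weakly increasing $f:\{1,\dots,k\}\to\{1,\dots,l\}$ with $A_i\supseteq B_{f(i)}$. Equivalently, $f$ carries gaps to gaps. Such a map forces $T(\mathbb A)\supseteq T(\mathbb B)$. Concatenation makes $\mathcal W$ monoidal, and $\varepsilon$ is initial.

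### 2.2 The functor $\lambda$

If all $A_i\supseteq B$, then $\mathrm{id}\to\lambda_{\mathbb A}$ is a $B$-equivalence. So there is a unique transformation $\lambda_{\mathbb A}\to\lambda_B$ under the identity. In the triangulated case, horizontal composites of these make $\mathbb A\mapsto\lambda_{\mathbb A}$ a monoidal functor on $\mathcal W$.

For $\infty$-categories we use the following standard observation.

**Lemma 2.2.** *Let $\mathcal O$ be a nonsymmetric coloured operad in sets. For each colour $c$, let $M_c$ be an object of a monoidal $\infty$-category $\mathcal M$. Suppose that $\mathrm{Map}(M_{c_1}\otimes\dots\otimes M_{c_m},M_d)$ is contractible whenever $\mathcal O$ has an operation $(c_1,\dots,c_m)\to d$, with $m\ge0$. Then $c\mapsto M_c$ extends to a map of operads $\mathcal O\to\mathcal M$.*

*Proof.* The full suboperad of $\mathcal O\times\mathcal M$ on the colours $(c,M_c)$ projects by an equivalence onto $\mathcal O$. ∎

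Put $\mathcal E=\mathrm{Fun}^{\mathrm{ex}}(\mathcal C,\mathcal C)$. Let $\mathcal O$ have the subsets of $P$ as colours, with one operation $(A_1,\dots,A_m)\to B$ if all $A_i\supseteq B$, and none otherwise. Postcomposition with $\lambda_B$ is a localisation of $\mathcal E$. So Lemma 2.2 applies to the objects $\lambda_A$ of the monoidal $\infty$-category $\mathcal E_{\mathrm{id}/}$.

The monoidal envelope of $\mathcal O$ is $\mathcal W$. Operad maps out of $\mathcal O$ extend to monoidal functors out of its envelope [HA, §2.2.4]. We obtain a monoidal functor $\lambda:\mathcal W\to\mathcal E$.

### 2.3 Consequences of the fracture axiom

From now on assume (F). Write $\mathbb A\cap Z=(A_1\cap Z,\dots,A_k\cap Z)$. The next lemma is a form of the usual fracture argument. Related reductions appear in [B, §4].

**Lemma 2.3.** *If $Z\subseteq P$ is upward closed, then $\lambda_{\mathbb A}\to\lambda_{\mathbb A\cap Z}$ is a $Z$-equivalence.*

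*Proof.* First take $\mathbb A=(A)$. The fibre $F$ of $\lambda_AX\to\lambda_{A\cap Z}X$ is $A$-local and $(A\cap Z)$-acyclic. By (F), $\lambda_{A\setminus Z}F$ is $Z$-acyclic. So $F\to\lambda_{A\setminus Z}F$ is both an $(A\setminus Z)$-equivalence and an $(A\cap Z)$-equivalence. Both objects are $A$-local, so the map is invertible and $F$ is $Z$-acyclic.

For $\mathbb A=(A)\mathbb B$, factor the map as
$$\lambda_A\lambda_{\mathbb B}\longrightarrow\lambda_{A\cap Z}\lambda_{\mathbb B}\longrightarrow\lambda_{A\cap Z}\lambda_{\mathbb B\cap Z}.\tag{2}$$
The first arrow is a $Z$-equivalence. The second is invertible by induction on length. ∎

For $x\in P$, let $\mathbb A^x$ be obtained from $\mathbb A$ by deleting the longest initial run of letters containing $x$. Put
$$\partial_x\mathbb A=\mathbb A^x\cap P_{>x}.$$
Maps of words carry gaps to gaps, so both constructions are functors $\mathcal W\to\mathcal W$. The word $\partial_x\mathbb A$ is no longer than $\mathbb A$, and it is **strictly shorter if $x\in A_1$**. This lets us induct on words instead of on $P$.

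**Lemma 2.4.**

1. *$\sigma\in T(\partial_x\mathbb A)$ if and only if $\{x\}\cup\sigma_{>x}\in T(\mathbb A)$.*
2. *$\lambda_x\lambda_{\mathbb A}\simeq\lambda_x\lambda_{\partial_x\mathbb A}$, naturally in $\mathbb A\in\mathcal W$.*

*Proof.* (1) A thread of $\partial_x\mathbb A$ gives a thread of $\mathbb A$ by prefixing copies of $x$. Conversely, a thread of $\mathbb A$ in $\{x\}\cup\sigma_{>x}$ lies strictly above $x$ from the first letter not containing $x$ onwards.

(2) We show that both natural maps $\mathbb A\leftarrow\mathbb A^x\to\partial_x\mathbb A$ induce $x$-equivalences. The left one does because the deleted letters contain $x$. The right one is the identity if $\mathbb A^x$ is empty.

Otherwise $\mathbb A^x=(A)\mathbb B$ with $x\notin A$. Use (2) with $Z=P_{>x}$. Its second arrow is invertible. Its first arrow is an $x$-equivalence by Lemma 2.3 for $P_{\ge x}$, since $A\cap P_{>x}=A\cap P_{\ge x}$. ∎

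## 3. Proof of Theorem B

**Proposition 3.1.** *If $f:\mathbb A\to\mathbb B$ is a map of words and $T(\mathbb A)=T(\mathbb B)$, then $\lambda_f:\lambda_{\mathbb A}\to\lambda_{\mathbb B}$ is invertible.*

*Proof.* Induct on the sum of the lengths. The empty chain lies in $T(\mathbb A)$ only if $\mathbb A=\varepsilon$, so we may assume that both words are nonempty. Both functors then take $(A_1\cup B_1)$-local values. It suffices to show that $\lambda_f$ is an $x$-equivalence for each $x\in A_1\cup B_1$.

For such $x$, the map $\partial_xf$ has smaller total length, and it satisfies the hypothesis by Lemma 2.4(1). Induction and Lemma 2.4(2) finish the proof. ∎

It remains to join any two nonempty words with the same $T$ by a zigzag of such maps.

Fix a nonempty word. A placeable chain has a least placement, built greedily from the bottom. Its restriction to an initial segment of the chain is again least. Dually, there is a greatest placement. For nonempty placeable $\sigma$, define:

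- $\ell(\sigma)$, the value of the least placement at $\max\sigma$;
- $r(\sigma)$, the value of the greatest placement at $\min\sigma$.

If $\sigma,\tau$ are nonempty and placeable, and $\max\sigma\le\min\tau$, then
$$\sigma\cup\tau\text{ is placeable}\iff\ell(\sigma)\le r(\tau).\tag{3}$$

Call a gap *left* if it has the form $(\ell(\sigma),\max\sigma)$, and *right* if it has the form $(r(\tau),\min\tau)$. Call the word *tight* if every gap is both left and right.

**Lemma 3.2.** *Every nonempty word $\mathbb A$ receives a canonical map from a tight word with the same $T$.*

*Proof.* To *fill* a gap $(i,x)$ means to add $x$ to $A_i$. Fill all gaps that are not left, obtaining $\mathbb A'\to\mathbb A$. Least placements use only left gaps. So $\mathbb A'$ has the same placeable chains and least placements as $\mathbb A$, and all its gaps are left.

Now fill all gaps of $\mathbb A'$ that are not right, obtaining $\mathbb A''\to\mathbb A'$. The placeable chains and greatest placements are unchanged, and all gaps of $\mathbb A''$ are right.

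Let $(i,x)$ be a gap of $\mathbb A''$. Choose $\sigma,\tau$ with $\max\sigma=x=\min\tau$ and $\ell'(\sigma)=i=r'(\tau)$, where primes indicate the word used. By (3), $\sigma\cup\tau$ is placeable in $\mathbb A'$, hence in $\mathbb A''$. Therefore
$$i=\ell'(\sigma)\le\ell''(\sigma)\le r''(\tau)=i,$$
so the gap is also left in $\mathbb A''$. Lemma 2.1 gives $T(\mathbb A'')=T(\mathbb A)$. ∎

**Lemma 3.3.** *Let $\mathbb A,\mathbb B$ be nonempty tight words with $T(\mathbb A)=T(\mathbb B)$. For each $x$, they have equally many gaps at $x$. The resulting increasing bijections $(i,x)\mapsto(c(i,x),x)$ satisfy*
$$i\le i'\iff c(i,x)\le c(i',y)\tag{4}$$
*for all gaps $(i,x),(i',y)$ of $\mathbb A$ with $x\le y$.*

*Proof.* For each gap $\alpha$ of $\mathbb A$, choose chains $\sigma_\alpha,\tau_\alpha$ exhibiting it as left and right. Let $\alpha=(i,x)$ and $\beta=(i',y)$, with $x\le y$. Applying (3) in both words gives
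$$i\le i'\iff\sigma_\alpha\cup\tau_\beta\text{ is placeable}\iff\ell_{\mathbb B}(\sigma_\alpha)\le r_{\mathbb B}(\tau_\beta).\tag{5}$$
Let $\alpha_1,\dots,\alpha_m$ be the gaps of $\mathbb A$ at $x$, in increasing order. Then (5) gives
$$\ell_{\mathbb B}(\sigma_{\alpha_1})\le r_{\mathbb B}(\tau_{\alpha_1})<\ell_{\mathbb B}(\sigma_{\alpha_2})\le r_{\mathbb B}(\tau_{\alpha_2})<\cdots.$$
All these numbers index gaps of $\mathbb B$ at $x$. So $\mathbb B$ has at least $m$ such gaps, and by symmetry exactly $m$. It follows that $\ell_{\mathbb B}(\sigma_\alpha)=r_{\mathbb B}(\tau_\alpha)=c(\alpha)$. Now (5) becomes (4). ∎

**Lemma 3.4.** *Words $\mathbb A,\mathbb B$ as in Lemma 3.3 are joined by a canonical finite zigzag of maps of words along which $T$ is constant.*

*Proof.* Let their lengths be $k$ and $l$. For $t\in[0,1]$, define $h_t(i,j)=(1-t)i+tj$ on the grid $\{1,\dots,k\}\times\{1,\dots,l\}$. Let $\mathbb C_t$ be the word indexed by the finite ordered set $\operatorname{im}h_t$ whose gaps are
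$$\bigl(h_t(i,c(i,x)),\,x\bigr),\qquad(i,x)\text{ a gap of }\mathbb A.$$
Then $\mathbb C_0=\mathbb A$ and $\mathbb C_1=\mathbb B$. For $x\le y$, (4) shows that $h_t(i,c(i,x))\le h_t(i',c(i',y))$ exactly when $i\le i'$. So $\mathbb C_t$ and $\mathbb A$ have the same placeable chains, and $T(\mathbb C_t)=T(\mathbb A)$.

The word $\mathbb C_t$ depends only on the preorder that $h_t$ induces on the grid. This preorder is constant on the open intervals between finitely many values of $t$. If $s$ lies in such an interval and $t$ is an endpoint, then by continuity $h_s(z)\mapsto h_t(z)$ is well defined and weakly increasing. It carries gaps to gaps, so it is a map $\mathbb C_s\to\mathbb C_t$. These maps form the zigzag. ∎

*Proof of Theorem B.* If (F) holds, combine Proposition 3.1 with Lemmas 3.2 and 3.4. Conversely, if no $a\in A$ satisfies $x\le a$, then the words $(\{x\},A)$ and $(\emptyset)$ both have no threads. The thread property then gives $\lambda_x\lambda_A\cong\lambda_\emptyset=0$. Bellumat's conjecture follows from Example 2. ∎

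## 4. Proof of Theorem A

We construct $\theta_U$ as the colimit of all $\lambda_{\mathbb A}$ with $T(\mathbb A)\supseteq U$. The main point is that this colimit can be replaced by a finite one.

Enlarge the universe so that $\mathcal C$ is small. Composition in $\mathcal E$ is exact in each variable. So $\operatorname{Ind}\mathcal E$ is stable and monoidal, its product preserves colimits in each variable, and it contains $\mathcal E$ as a full stable monoidal subcategory.

Let $\mathcal P(\mathcal W)$ be the $\infty$-category of presheaves of spaces on $\mathcal W$, with representables $[\mathbb A]$. Day convolution $\star$ preserves colimits in each variable and satisfies $[\mathbb A]\star[\mathbb B]=[\mathbb{AB}]$. The functor $\lambda$ extends to a colimit-preserving monoidal functor
$$\lambda_!:\mathcal P(\mathcal W)\to\operatorname{Ind}\mathcal E.$$
For these general facts see [HA, §4.8.1].

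A presheaf is *finite* if it is built from representables by finite colimits. The functor $\lambda_!$ sends finite presheaves into $\mathcal E$.

### 4.1 Stalks

For a chain $\sigma$, define a functor $k_\sigma$ from $\mathcal W$ to spaces by
$$k_\sigma(\mathbb A)=\begin{cases}\emptyset&\sigma\in T(\mathbb A),\\ \mathrm{pt}&\sigma\notin T(\mathbb A).\end{cases}$$
Let $k_*$ be the constant functor at a point. Extend these functors to $\mathcal P(\mathcal W)$ by colimits, and call them the *stalks*.

We repeatedly use the following fact. Two functors whose values are empty or contractible are canonically equivalent if they are nonempty on the same objects.

**Proposition 4.1.** *If a map $g$ of finite presheaves is an equivalence on all stalks, then $\lambda_!g$ is an equivalence.*

*Proof.* Work in presheaves of spectra, and write $\langle\mathbb A\rangle=\Sigma^\infty_+[\mathbb A]$. Call an object *cellular* if it has a finite filtration whose quotients, the *cells*, are shifts of objects $\langle\mathbb A\rangle$. Cellular objects are closed under shifts and extensions, so the cofibre of $\Sigma^\infty_+g$ is cellular.

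Put $s_\sigma=\operatorname{cofib}(\Sigma_+^\infty k_\sigma\to\Sigma_+^\infty k_*)$. Thus $s_\sigma(\mathbb A)$ is the sphere if $\sigma\in T(\mathbb A)$, and is zero otherwise. Extend $s_\sigma$, $\partial_x$ and $\lambda$ by colimits to presheaves of spectra. It suffices to prove:

> If $Y$ is cellular and $s_\sigma Y=0$ for all $\sigma$, then $\lambda_!Y=0$.

Induct on the sum of the lengths of the words labelling the cells.

First we remove the cells labelled by $\varepsilon$. For $\mathbb A\neq\varepsilon$, the mapping spectrum from $\langle\mathbb A\rangle$ to $\langle\varepsilon\rangle$ is zero. We may therefore reorder the cells so that those labelled by $\varepsilon$ come last. This gives a cofibre sequence
$$Y'\to Y\to F\otimes\langle\varepsilon\rangle,$$
where $F$ is a finite spectrum and $Y'$ has the remaining cells. Applying $s_\emptyset$ gives $F\simeq s_\emptyset Y=0$. So we may assume that all labels are nonempty.

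Let $S$ be the union of the first letters of the labels. The functor $\lambda_!Y\in\mathcal E$ takes $S$-local values. For $x\in S$, the object $\partial_xY$ has a cell structure of strictly smaller total length. Lemma 2.4(1) gives
$$s_\sigma\partial_xY\simeq s_{\{x\}\cup\sigma_{>x}}Y=0.$$
By induction $\lambda_!\partial_xY=0$, and Lemma 2.4(2) then gives $\lambda_x\circ\lambda_!Y=0$. The values of $\lambda_!Y$ are thus both $S$-local and $S$-acyclic, so they vanish. ∎

**Lemma 4.2.** *Finite presheaves are closed under $\star$ and binary products. The stalks preserve binary products.*

*Proof.* Both operations preserve colimits in each variable. For the first statement it therefore suffices to show that $[\mathbb A]\times[\mathbb B]$ is finite.

For each possibly empty chain $\gamma$ in the product of the two index posets, let $\mathbb C_\gamma=(A_i\cup B_j)_{(i,j)\in\gamma}$. Then $[\mathbb C_\gamma]$ is the subpresheaf of $[\mathbb A]\times[\mathbb B]$ consisting of pairs of maps whose joint image lies in $\gamma$. For a given pair, the chains containing its joint image form a poset with a least element. Hence $[\mathbb A]\times[\mathbb B]\simeq\operatorname{colim}_\gamma[\mathbb C_\gamma]$, which is a finite colimit.

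Next, $k_*Y=Y(\varepsilon)$, so $k_*$ preserves products. For $\sigma=\{x_1<\dots<x_r\}$ with $r\ge1$, let $E_x$ be the one-letter word $(P\setminus\{x\})$. We claim that
$$k_\sigma Y\simeq\operatorname*{colim}_{([m_1],\dots,[m_r])\in(\Delta^{\mathrm{op}})^r}Y\bigl(E_{x_1}^{m_1+1}\cdots E_{x_r}^{m_r+1}\bigr).\tag{6}$$
Both sides preserve colimits, so take $Y=[\mathbb A]$. The right side is then the realisation of a multisimplicial set whose vertices are the placements of $\sigma$. By Lemma 2.1, it suffices to show that this realisation is empty or contractible.

It is empty if $\mathbb A$ has no gap at $x_r$. Otherwise let $(j,x_r)$ be the last such gap. Fix a map $f$ from the first $r-1$ blocks to $\mathbb A$. Its extensions to the last block form the nerve of a totally ordered set, which is nonempty exactly when $f$ lands in $(A_1,\dots,A_j)$. Realising the last variable therefore gives the same construction for $x_1,\dots,x_{r-1}$ and $(A_1,\dots,A_j)$. With no blocks the construction is a point, so induction proves (6).

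Similarly, $k_\emptyset Y\simeq\operatorname{colim}_{\Delta^{\mathrm{op}}}Y((P)^{m+1})$, since for $Y=[\mathbb A]$ this is the nerve of the index set of $\mathbb A$. These colimits are sifted, so they preserve binary products. ∎

### 4.2 Finite models

A *model* of $U\in\mathcal Q(P)$ is a finite presheaf $Y$ such that $k_\sigma Y$ is empty for $\sigma\in U$ and all other stalks, including $k_*Y$, are contractible. Thus $[\mathbb A]$ is a model of $T(\mathbb A)$.

**Lemma 4.3.** *Let $Y,Y'$ be models of $U,V$. Then:*

1. *$Y\times Y'$ is a model of $U\cup V$;*
2. *$Y\sqcup_{Y\times Y'}Y'$ is a model of $U\cap V$;*
3. *$Y\star Y'$ is a model of $U*V$.*

*In particular, every element of $\mathcal Q(P)$ has a model.*

*Proof.* Parts (1) and (2) follow from Lemma 4.2 by computing stalks. For (3), first note that $k_*(Y\star Y')\simeq k_*Y\times k_*Y'$.

Let $\sigma=\{x_1<\dots<x_r\}$ with $r\ge1$. Put $a_0=b_r=k_*$, and otherwise put $a_i=k_{\{x_1,\dots,x_i\}}$ and $b_i=k_{\{x_{i+1},\dots,x_r\}}$. There are natural maps $a_i\to a_{i-1}$ and $b_{i-1}\to b_i$. For arbitrary presheaves $Y,Y'$, let $Z(Y,Y')$ be the colimit of the zigzag
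$$a_0Y\times b_0Y'\leftarrow a_1Y\times b_0Y'\to a_1Y\times b_1Y'\leftarrow\dots\to a_rY\times b_rY'.$$

When $Y,Y'$ are models, each term is empty or contractible. The nonempty terms form an interval, since the first factor is nonempty on an initial segment and the second on a final segment. So $Z(Y,Y')$ is empty or contractible.

Let $i$ be largest with $a_iY\ne\emptyset$. Then $Z(Y,Y')$ is empty exactly when $i<r$ and $\{x_{i+1},\dots,x_r\}\in V$. By equation (1), this happens exactly when $\sigma\in U*V$.

Applied to representables, this shows $Z([\mathbb A],[\mathbb B])\simeq k_\sigma[\mathbb{AB}]$ naturally. Extending by colimits gives $Z(Y,Y')\simeq k_\sigma(Y\star Y')$ for all presheaves. So for models this stalk has the required value. For $\sigma=\emptyset$, use the same zigzag with $r=1$ and $a_1=b_0=k_\emptyset$. ∎

### 4.3 The action

Let $h_U$ be the presheaf which is a point at $\mathbb A$ if $T(\mathbb A)\supseteq U$, and is empty otherwise.

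The presheaf $h_{U_1}\star\dots\star h_{U_m}$ is a colimit of representables $[\mathbb A]$ with $T(\mathbb A)\supseteq U_1*\dots*U_m$. So its space of maps to $h_V$ is contractible whenever $U_1*\dots*U_m\supseteq V$. By Lemma 2.2, $U\mapsto h_U$ is lax monoidal. We obtain a lax monoidal functor
$$\theta:\mathcal Q(P)\to\operatorname{Ind}\mathcal E,\qquad\theta_U=\lambda_!h_U.$$

**Lemma 4.4.** *A model $Y$ of $U$ has a unique map to $h_U$, and this map induces $\lambda_!Y\simeq\theta_U$.*

*Proof.* If $Y(\mathbb A)\ne\emptyset$, there is a map $k_\sigma[\mathbb A]\to k_\sigma Y=\emptyset$ for every $\sigma\in U$. Hence $T(\mathbb A)\supseteq U$. This gives the map to $h_U$ and shows that $Y\simeq Y\times h_U$.

Write $h_U$ as the colimit of the representables $[\mathbb B]$ with $T(\mathbb B)\supseteq U$. Then $Y\to h_U$ is the colimit of the projections $Y\times[\mathbb B]\to[\mathbb B]$. By Lemma 4.3(1), each projection is a map between models of $T(\mathbb B)$. So $\lambda_!$ inverts it, by Proposition 4.1. ∎

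*Proof of Theorem A.* Lemmas 4.3 and 4.4 show that $\theta$ takes values in $\mathcal E$. The natural maps $[\mathbb A]\to h_{T(\mathbb A)}$ prove (1). The case $\mathbb A=\varepsilon$ shows that the unit map of $\theta$ is invertible.

For models $Y,Y'$ of $U,V$, consider
$$Y\star Y'\to h_U\star h_V\to h_{U*V}.$$
The functor $\lambda_!$ inverts the first map, by Lemma 4.4 and monoidality. It inverts the composite by Lemmas 4.3(3) and 4.4. Hence $\theta_U\theta_V\to\theta_{U*V}$ is invertible, and $\theta$ is monoidal.

For (2), the one-letter word $(\emptyset)$ gives $\theta_\emptyset=0$. The pushout square in Lemma 4.3(2) maps to the square formed by $h_{U\cup V},h_U,h_V,h_{U\cap V}$. Applying $\lambda_!$ shows that the corresponding square of $\theta$'s is a pushout, and hence a pullback.

For (3), show that $\theta_U\to\lim_{\sigma\in U}\theta_{u\sigma}$ is invertible by induction on $|U|$. This is clear if $U$ is empty or has a least element. Otherwise $U=U'\cup U''$ for two smaller upward closed sets. The nerve of $U$ is the union of their nerves, so the limit satisfies the same pullback formula as in (2). Induction applies to $U'$, $U''$ and $U'\cap U''$. ∎

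## 5. Proof of Theorem C

Write $MU$ for $p$-local complex cobordism, with the usual regular sequence $v_0=p,v_1,v_2,\dots$ in $\pi_*MU$. Quotients and completions below are derived.

Each $\lambda_A$ lifts to an exact functor on $MU$-modules, and multiplication by $v_i$ on $\lambda_AM$ is obtained by applying $\lambda_A$ to multiplication by $v_i$ on $M$. We use the standard formula
$$L_{K(j)}M\simeq(v_j^{-1}M)^\wedge_{(v_0,\dots,v_{j-1})}\tag{7}$$
for $MU$-modules $M$; see [H, §2] and [GM].

Put $X_\emptyset=H\mathbb F_p$. For nonempty $\sigma$ with maximum $n$, put
$$X_\sigma=v_n^{-1}MU/(v_i:\ i<n,\ i\notin\sigma).$$

**Lemma 5.1.** *If $\sigma\notin U$, then $\theta_UX_\sigma=0$.*

*Proof.* We first show that $\lambda_{\mathbb A}X_\sigma\to\lambda_{\mathbb A\cap\sigma}X_\sigma$ is invertible for every word $\mathbb A$. For $\sigma=\emptyset$, this holds because $H\mathbb F_p$ is $K(j)$-acyclic for all $j\in\mathbb N$.

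Otherwise consider the $MU$-modules on which $v_n$ is invertible and, for each $i<n$ outside $\sigma$, some power of $v_i$ acts by a null map of spectra. This class contains $X_\sigma$ and is preserved by every $\lambda_A$. By (7), its members are $K(j)$-acyclic for all $j\notin\sigma$.

For any member $M$, the map $\lambda_AM\to\lambda_{A\cap\sigma}M$ is therefore an $A$-equivalence of $A$-local spectra, so it is invertible. The claim follows by induction on the length of $\mathbb A$.

Now let $Y$ be a model of $U$. Let $Y'$ be its image under the colimit-preserving extension of $\mathbb A\mapsto\mathbb A\cap\sigma$. The claim gives $\theta_UX_\sigma\simeq(\lambda_!Y')X_\sigma$.

For every chain $\tau$, the stalk $k_\tau Y'\simeq k_{\tau\cap\sigma}Y$ is contractible, since $\tau\cap\sigma\notin U$. So is $k_*Y'\simeq k_*Y$. Thus $Y'$ is a model of $\emptyset$, and $\lambda_!Y'=0$. ∎

**Lemma 5.2.** *The map $X_\sigma\to\phi_\sigma X_\sigma$ is nonzero.*

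*Proof.* This is clear for empty $\sigma$. Let $\sigma=\{s_1<\dots<s_r\}$ and $w_j=v_{s_j}$. For $1\le j\le r$, define
$$M_r=X_\sigma,\qquad M_{j-1}=L_{K(s_j)}M_j,\qquad N_j=M_j/(w_1,\dots,w_{j-1}).$$
Each module receives a map from $MU$, and we write $1$ for the image of the unit.

Every $M_j$ lies in the class used in Lemma 5.1. So every $v_i$ with $i<s_j$ acts nilpotently on $\pi_*N_j$, and the completion in (7) has no effect on $w_j^{-1}N_j$. By exactness,
$$w_j^{-1}N_j\simeq L_{K(s_j)}N_j\simeq M_{j-1}/(w_1,\dots,w_{j-1}).\tag{8}$$

We show by descending induction on $j$ that this module has even homotopy groups and that $1\ne0$ in it. For $j=r$ it is $v_n^{-1}MU/(v_0,\dots,v_{n-1})$, so both claims hold.

Assume the claims for some $j\ge2$, and put $N=N_{j-1}$ and $w=w_{j-1}$. By (8), $N/w$ is even and has $1\neq0$. Hence all $N/w^m$ are even, and their transition maps are surjective on homotopy groups.

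The module $N$ is $K(s_j)$-local, so it is $w$-complete by (7). The Milnor sequence now shows that $N\simeq\lim_mN/w^m$ is even. Since $N$ and $N/w$ are both even, $w$ acts injectively on $\pi_*N$. Thus $w^{-1}N$ is even and has $1\ne0$, which completes the induction.

For $j=1$, the module (8) is $M_0=\phi_\sigma X_\sigma$. So the unit class has nonzero image there. ∎

*Proof of Theorem C.* If $\sigma\in U$, then $U\supseteq u\sigma$. The nonzero map of Lemma 5.2 then factors as
$$X_\sigma\to\theta_UX_\sigma\to\phi_\sigma X_\sigma.$$
Together with Lemma 5.1, this proves that $\theta_UX_\sigma\ne0$ exactly when $\sigma\in U$. In particular, $\theta_U$ determines $U$.

Suppose there is a transformation $\theta_U\to\theta_V$ under the identity, and let $\sigma\in V$. The nonzero map $X_\sigma\to\theta_VX_\sigma$ factors through $\theta_UX_\sigma$, so $\sigma\in U$. The remaining assertions follow from Theorem A. ∎

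## 6. Proof of Theorem D

Take $P=N$. By Theorem C, $\Lambda$ is isomorphic to the monoid of all sets $T(\mathbb A)$. The empty word gives the identity functor, and no other word has the same $T$. The remaining elements form a monoid $\Lambda^+$ with identity $T((N))$. We must show that $\Lambda^+\cong K_n$.

For a nonempty string $w=x_1\cdots x_k$ of elements of $N$, put $E_w=E_{x_1}\cdots E_{x_k}$, where $E_x=(N\setminus\{x\})$. The gaps of $E_w$ are the pairs $(i,x_i)$. So its placeable chains are exactly the strictly increasing subsequences of $w$.

**Relations.** The strings $ii$ and $i$ have the same increasing subsequences. For $i<j$, so do $iji$, $jij$ and $ij$. By Lemma 2.1, the assignment $e_i\mapsto T(E_i)$ defines a homomorphism $K_n\to\Lambda^+$.

**Surjectivity.** For $A\ne N$, let $w$ list $N\setminus A$ in increasing order. The placeable chains of both $E_w$ and $(A)$ are the subsets of $N\setminus A$. So $T(E_w)=T((A))$.

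**Injectivity.** By [KM, Lemma 1], in $K_n$ we have

- $e_xue_x=e_xu$ if $u$ is a product of generators with indices greater than $x$;
- $e_xue_x=ue_x$ if $u$ is a product of generators with indices less than $x$.

Let $w$ be a shortest string representing a nonidentity element of $K_n$. Between any two consecutive occurrences of a letter in $w$, there must then be both a smaller and a larger letter.

We claim that $E_w$ is tight. We show by induction on $i$ that the gap $(i,x_i)$ is left. If it is the first occurrence of $x_i$, use the chain $\{x_i\}$. Otherwise choose $j$ between the previous occurrence and $i$ with $x_j<x_i$. By induction there is a chain $\sigma$ with $\max\sigma=x_j$ and $\ell(\sigma)=j$. Then $\ell(\sigma\cup\{x_i\})=i$. The dual argument shows that all gaps are right.

Suppose that two such strings $w,w'$ satisfy $T(E_w)=T(E_{w'})$. Lemma 3.3 gives a letter-preserving bijection between their positions. Any two letters are comparable, so (4) shows that this bijection preserves order. Hence $w=w'$.

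Finally, $T(E_w)\ne T((N))$, because $\{x_1\}$ is placeable in $E_w$. So $K_n\to\Lambda^+$ is an isomorphism. ∎
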